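\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{const}{Construction}

\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\title{Weak saturation without linear algebra:\\ cliques, the octahedron and its cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,H)$ is the least number of edges in an $n$-vertex graph whose missing edges can be added one by one, each completing a new copy of $H$. Bollob\'as conjectured the value of $\wsat(n,K_r)$ in 1968. The known proofs of his conjecture are all algebraic, and it has been a long-standing problem to find a combinatorial one. We introduce a double counting method that solves this problem, and use it to determine weak saturation numbers that the standard linear algebraic method provably cannot. We show that $\wsat(n,K_{2,2,2})=3n-6$ for all $n\ge6$, which settles the first open case of a question of Kronenberg, Martins and Morrison. For all $n\ge v\ge7$ we also determine $\wsat(n,K_v-3K_2)$ exactly; it is $(v-10/3)n+O_v(1)$.
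\end{abstract}

\section{Introduction}

Let $H$ be a graph. An $n$-vertex graph $G$ is \emph{weakly $H$-saturated} if its non-edges can be listed as $e_1,\dots,e_m$ so that, for every $i$, the edge $e_i$ lies in a copy of $H$ in $G\cup\{e_1,\dots,e_i\}$. The \emph{weak saturation number} $\wsat(n,H)$ is the least number of edges in such a graph. One often also asks that $G$ be $H$-free. This does not change the minimum, since an edge of a copy of $H$ can be deleted and then restored in the first step.

Bollob\'as~\cite{Bol} introduced this parameter in 1968. He found $\wsat(n,K_r)$ for small $r$ by a combinatorial argument and conjectured the general formula, which follows from work of Lov\'asz.

\begin{theorem}[Lov\'asz~\cite{Lov}]\label{thm:clique}
If $n\ge r\ge2$, then $\wsat(n,K_r)=\binom n2-\binom{n-r+2}2$.
\end{theorem}

Further proofs are due to Frankl~\cite{Fra}, Kalai~\cite{Kal84,Kal85} and Alon~\cite{Alon}. Each of them uses linear or multilinear algebra. The same is true of Alon's bipartite analogue~\cite{Alon}, and of the determination of $\wsat(n,K_{t,t})$ by Kalai~\cite{Kal85} and by Kronenberg, Martins and Morrison~\cite{KMM}. The usual form of the argument (see~\cite{BBMR}) is as follows. Call an assignment of vectors to the edges of $K_n$ \emph{$H$-admissible} if the vectors on each copy of $H$ satisfy a linear relation with all coefficients non-zero. The vectors on any weakly $H$-saturated graph then span all the others, so the dimension of their span, the \emph{rank} of the assignment, is a lower bound for $\wsat(n,H)$.

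We address two problems raised in~\cite{KMM}. The first, which had been open for decades, is to prove results of this kind combinatorially. In Section~\ref{sec:clique} we give short proofs of Theorem~\ref{thm:clique} and of Alon's bipartite theorem that use only a Hall-type counting condition and double counting. To our knowledge these are the first proofs without linear algebra.

The second problem concerns complete multipartite graphs with $k$ parts of size $t$. Kronenberg, Martins and Morrison gave a construction and asked whether it is optimal for large $n$~\cite[Question~1]{KMM}. The results above answer this when $t=1$ or $k=2$. The first remaining case is the octahedron $K_{2,2,2}$, for which the construction has $3n-6$ edges. Our first new theorem shows that it is optimal.

\begin{theorem}\label{thm:oct}
If $n\ge6$, then $\wsat(n,K_{2,2,2})=3n-6$.
\end{theorem}

For $v\ge6$, let $H_v=K_v-3K_2$ be the complete graph with three disjoint edges removed. Thus $H_6$ is the octahedron, and $H_v=K_{1,\dots,1,2,2,2}$ is obtained from it by adding universal vertices. We determine the weak saturation number of all these graphs. A single universal vertex changes the shape of the answer.

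\begin{theorem}\label{thm:cone}
Let $n\ge v\ge7$ and put $d=v-3$. Then
$$\wsat(n,H_v)=dn-\binom{d+1}2-\left\lfloor\frac{n-d}3\right\rfloor.$$
\end{theorem}

Neither theorem can be proved with an admissible assignment. Terekhov and Zhukovskii~\cite{TZrank} showed that the best bound obtainable in this way, even with an arbitrary matroid on $E(K_n)$ in place of vectors, is $an+O(1)$ for some \emph{integer} $a$. It therefore misses the value in Theorem~\ref{thm:cone} by at least $n/3-O(1)$. For the octahedron the obstruction is geometric.

\begin{proposition}\label{prop:fail}
If $n\ge8$, then every $K_{2,2,2}$-admissible assignment, over any field, has rank at most $3n-7$.
\end{proposition}

Combinatorial lower bounds have been found before for other patterns. Pikhurko~\cite{Pik} used count matroids on the edge set, and Terekhov and Zhukovskii~\cite{TZ} developed a general method which is sharp for many graphs of low connectivity. The work closest to ours is that of Dubin and Peled~\cite{DP}. Starting from results in rigidity theory, they decompose every extremal graph for Theorem~\ref{thm:clique} into sets of size $r-1$. These sets satisfy the counting condition used below and determine the degrees. We go in the opposite direction: we extract a family satisfying this condition from an arbitrary saturation process, and deduce the bound from it.

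In Section~\ref{sec:pre} we set up the counting condition, and in Section~\ref{sec:clique} we apply it to cliques and complete bipartite graphs. Theorem~\ref{thm:oct} and Proposition~\ref{prop:fail} are proved in Section~\ref{sec:oct}, and Theorem~\ref{thm:cone} in Section~\ref{sec:cone}. Section~\ref{sec:con} contains some open problems.

\section{Preliminaries}\label{sec:pre}

Fix an integer $d\ge0$. A finite family of sets, each of size at least $d+1$, is \emph{sparse} if every non-empty subfamily $\cI$ satisfies
\begin{equation}\label{eq:sparse}
\Big|\bigcup\cI\Big|\ \ge\ d+\sum_{B\in\cI}(|B|-d).
\end{equation}
A non-empty sparse family $\cI$ is \emph{tight} if equality holds in~\eqref{eq:sparse}.

For any family $\cC$ of finite sets, let $\rk(\cC)$ be the largest size of a sparse family of $(d+1)$-sets, each contained in a member of $\cC$. We write $\cC+X$ for $\cC\cup\{X\}$, use $X+x$ and $X-x$ similarly, and set
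$$\rk(X\mid\cC)=\rk(\cC+X)-\rk(\cC).$$
The function $\rk$ is the rank function of a well-known count matroid on $(d+1)$-sets; see Whiteley~\cite{Whi}. We prove what we need directly, so that no algebra is hidden in a citation.

\begin{lemma}\label{lem:rank}
The function $\rk$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If each member of $\cC'$ is contained in a member of $\cC$, then $\rk(X\mid\cC')\ge\rk(X\mid\cC)$.
\item If $|X|\ge d+1$ and $X\not\subseteq\bigcup\cC$, then $\rk(X\mid\cC)\ge1$.
\item If $|X|\ge d$, then $\rk(\{X\})=|X|-d$. Hence every family of subsets of $X$ has rank at most $|X|-d$.
\item Let $h(X)=\rk(X\mid\cC)$. If $X\subseteq Y$, $|X|\ge d$ and $x\notin Y$, then
$$0\le h(Y+x)-h(Y)\le h(X+x)-h(X)\le1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA$ be a family of $(d+1)$-sets and $\cI$ an inclusion-maximal sparse subfamily. We first show that $|\cI|=\rk(\cA)$. If tight subfamilies $\cJ,\cJ'$ of $\cI$ have a common member, then
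$$\Big|\bigcup(\cJ\cup\cJ')\Big|\le\Big|\bigcup\cJ\Big|+\Big|\bigcup\cJ'\Big|-\Big|\bigcup(\cJ\cap\cJ')\Big|\le d+|\cJ\cup\cJ'|,$$
so $\cJ\cup\cJ'$ is tight. Single sets are tight, so the maximal tight subfamilies $\cJ_1,\dots,\cJ_k$ partition $\cI$. By the maximality of $\cI$, every member of $\cA$ is contained in some $\bigcup\cJ_l$. A sparse family has at most $|\cJ_l|$ members inside $\bigcup\cJ_l$, and hence $\rk(\cA)\le|\cI|$.

For (i), add the $(d+1)$-subsets of $X$ one at a time. It suffices to show that a $(d+1)$-set $A$ which raises the rank of $\cA$ also raises the rank of any $\cA'\subseteq\cA$. Extend a maximal sparse subfamily $\cI'$ of $\cA'$ to a maximal sparse subfamily $\cI$ of $\cA$. By the first paragraph, $\cI$ is not maximal in $\cA+A$. Thus $\cI+A$ is sparse, and so is $\cI'+A$.

For (ii), a sparse family stays sparse when we add a $(d+1)$-set containing a new element. Part (iii) follows from~\eqref{eq:sparse} and repeated use of (ii).

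For (iv), parts (ii) and (iii) give $\rk(Y+x\mid\{Y,X+x\})=0$. Therefore (i) gives
$$\rk(Y+x\mid\cC+Y)=\rk(X+x\mid\cC+Y)\le\rk(X+x\mid\cC+X)\le\rk(X+x\mid\{X\})=1.\qedhere$$
\end{proof}

This rank is at most $n$, so it cannot serve as the lower bound itself. We instead compare the rank of all the sets in a saturation process with the rank of those containing a given vertex, and sum over the vertices. A step that raises the first rank must raise the second at every vertex involved. This use of vertex links is reminiscent of McMullen's proof of the upper bound theorem~\cite{McM}.

Both of our constructions rely on the following standard observation.

\begin{lemma}\label{lem:absorb}
Let $v\ge6$. Suppose that $K$ is a clique with at least $v-1$ vertices, and that $x\notin K$ has at least $v-3$ neighbours in $K$. Then all missing edges from $x$ to $K$ can be added, each completing a copy of $H_v$.
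\end{lemma}

\begin{proof}
To add $xu$, take $x$, $u$, any $v-3$ neighbours of $x$ in $K$, and one further vertex $u'\in K$. Apart from $xu$, the only pair that can be missing is $xu'$. It extends to three disjoint pairs, none of which is $xu$.
\end{proof}

\section{A combinatorial proof of Theorem~\ref{thm:clique}}\label{sec:clique}

The method is easiest to see in the following form of Alon's bipartite theorem.

\begin{lemma}\label{lem:rect}
Let $A,B$ be finite sets, and let $0\le a\le|A|$ and $0\le b\le|B|$ be integers. For $i\in[m]$, let $D_i\subseteq X_i\subseteq A$ and $Y_i\subseteq B$ satisfy $|X_i\setminus D_i|\ge a$ and $|Y_i|=b+1$. Suppose that
$$\{x\}\times Y_i\not\subseteq\bigcup_{j<i}X_j\times Y_j\qquad\text{for all $i\in[m]$ and $x\in D_i$.}$$
Then $\sum_i|D_i|\le(|A|-a)(|B|-b)$.
\end{lemma}

\begin{proof}
Take $d=b$. Let $\rho$ be the rank of $\{Y_1,\dots,Y_m\}$, and for $x\in A$ let $\rho_x\le\rho$ be the rank of $\{Y_i:x\in X_i\}$. Build all these families in order of increasing $i$. By Lemma~\ref{lem:rank}(ii), step $i$ raises the rank of the family of each $x\in D_i$. Exactly $\rho$ steps raise the rank of the whole family. By Lemma~\ref{lem:rank}(i), each such step also raises the rank of the family of each $x\in X_i\setminus D_i$. Hence
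$$\sum_i|D_i|+a\rho\ \le\ \sum_{x\in A}\rho_x\ \le\ |A|\rho.$$
The result follows, since $\rho\le|B|-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
The upper bound comes from deleting the edges of a $K_{n-r+2}$ from $K_n$. For the lower bound, let $e_1,\dots,e_m$ be the ordered non-edges of a weakly $K_r$-saturated graph on $V$. Let $C_i$ be the vertex set of a $K_r$ completed by $e_i$. No earlier $C_j$ contains $e_i$. So Lemma~\ref{lem:rect} applies with $A=B=V$, $X_i=Y_i=C_i$, $D_i=e_i$, $a=r-2$ and $b=r-1$. It gives $2m\le(n-r+2)(n-r+1)$.
\end{proof}

Now suppose that edges are added to a bipartite graph with classes $A$ and $B$, each completing a $K_{s,t}$ with $s$ vertices in $A$. Let $X_i,Y_i$ be the classes of the $i$th copy, and let $D_i$ consist of the end of the new edge in $A$. Lemma~\ref{lem:rect} shows that at most $(|A|-s+1)(|B|-t+1)$ edges are added, which is Alon's sharp bound.

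The lemma also applies to $K_{t,t}$ in $K_n$, for $n\ge2t$. Use both $X\times Y$ and $Y\times X$ for each copy with classes $X,Y$. At the end, for each vertex $x$, use one more product of two $t$-sets whose intersection is $\{x\}$. This gives $2m+n\le(n-t+1)^2$, and so $\wsat(n,K_{t,t})\ge(t-1)n-(t-1)^2/2$. This falls short of the exact value for large $n$ in~\cite{Kal85,KMM} by $(t-1)/2$.

\section{Proof of Theorem~\ref{thm:oct}}\label{sec:oct}

The upper bound is due to Kronenberg, Martins and Morrison~\cite{KMM}. We record a flexible version, which is used again for Proposition~\ref{prop:fail}.

\begin{const}\label{const:oct}
Start with the complete graph on $[6]$ and delete the edges $12$, $13$ and $45$. Add the other $n-6$ vertices one at a time, joining each to any three earlier vertices.
\end{const}

This graph has $3n-6$ edges. We can add $13$, $45$ and $12$ in this order, using the octahedra whose classes are $\{12,45,36\}$, $\{12,34,56\}$ and $\{13,24,56\}$. Lemma~\ref{lem:absorb} then completes the graph.

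For the lower bound we cover the graph by a sparse family of dense pieces, and merge tight subfamilies as they appear. This resembles the clique process used for $K_4$ by Balogh, Bollob\'as and Morris~\cite{BBM}. Throughout this section $d=4$, and a family of graphs is called sparse or tight if its family of vertex sets is.

A \emph{block} is a graph on at least five vertices which is either complete, or complete tripartite with three non-empty classes. Write $|B|$ and $e(B)$ for the numbers of vertices and edges of $B$. Define the \emph{cost} and \emph{surplus} of a block by
$$c(B)=\begin{cases}3|B|-6&\text{if $B$ is complete,}\\ 3|B|-7&\text{if $B$ is tripartite,}\end{cases}\qquad s(B)=e(B)-c(B).$$
For a family $\cB$ of blocks and a graph $G$, put
$$\val_G(\cB)=e\Big(G\cup\bigcup\cB\Big)-\sum_{B\in\cB}s(B).$$
We omit the subscript when $G$ has no edges. If $a(p)$ is the number of members of $\cB$ having the pair $p$ as an edge, and $z_+=\max\{z,0\}$, then
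\begin{equation}\label{eq:val}
\val(\cB)=\sum_{B\in\cB}c(B)-\sum_p(a(p)-1)_+.
\end{equation}

A \emph{merger} of a tight family $\cI$ is a block $K$, on the vertex set of $\bigcup\cI$, which contains every member of $\cI$ as a subgraph and satisfies $c(K)\le\val(\cI)$. Suppose that $\cI$ is a subfamily of a sparse family $\cB$, and that we replace $\cI$ by a merger $K$. The family stays sparse, because $|K|-4=\sum_{B\in\cI}(|B|-4)$. Moreover, $\val_G(\cB)$ does not increase, because the number of new edges is at most
$$e(K)-e\Big(\bigcup\cI\Big)\le s(K)-\sum_{B\in\cI}s(B).$$
The heart of the proof is the next lemma.

\begin{lemma}\label{lem:merge}
Every tight family of blocks has a merger.
\end{lemma}

\begin{proof}
Let $\cB$ be tight, with $q$ members and vertex set $U$. We use induction on $q+|U|$; the case $q=1$ is trivial. If a proper subfamily with at least two members is tight, we replace it by a merger and apply induction again. So assume that $q\ge2$, and that~\eqref{eq:sparse} is strict for every proper subfamily with at least two members.

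For a pair $p$, let $b(p)$ be the number of blocks that contain both vertices of $p$ but do not have $p$ as an edge.

\medskip\noindent\emph{Case 1: no pair has $a(p)=0$ and $b(p)=1$.}
We show that the complete graph on $U$ is a merger. Let $q'$ be the number of tripartite members of $\cB$. Each of them has at least two non-edges. In the present case $(a(p)+b(p)-1)_+\ge(a(p)-1)_++b(p)/2$ for every $p$, so
\begin{equation}\label{eq:shared}
\sum_p(a(p)-1)_+\le\sum_p(a(p)+b(p)-1)_+-q'.
\end{equation}
For $y\in U$, let $q_y$ be the number of blocks containing $y$, and let $U_y$ be the union of their vertex sets. Applying~\eqref{eq:sparse} to these blocks gives
$$\sum_{p\ni y}(a(p)+b(p)-1)_+=\sum_{B\ni y}(|B|-1)-(|U_y|-1)\le3(q_y-1).$$
By tightness, $\sum_y(q_y-1)=\sum_B|B|-|U|=4(q-1)$. Summing over $y$ counts each pair twice, so the right-hand side of~\eqref{eq:shared} is at most $6(q-1)-q'$. Also,
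$$\sum_Bc(B)=3\big(|U|+4(q-1)\big)-6q-q'=3|U|-6+6(q-1)-q'.$$
Hence $\val(\cB)\ge3|U|-6$ by~\eqref{eq:val}, as required.

\medskip\noindent\emph{Case 2: two vertices $x,x'$ lie in the same class of a tripartite block $B$, and no other block contains both.}
Identify $x$ with $x'$. Let $\cB'$ be the resulting family, $U'$ its vertex set, and $B'$ the image of $B$. The other blocks are unchanged up to isomorphism. If $|B'|=4$, then $B'=K_{1,1,2}$ is not a block, but we still give it cost $3|B'|-7=5$ and surplus $0$.

The total cost drops by $3$. We claim that the last sum in~\eqref{eq:val} does not drop. Indeed, for each other vertex $z$, the pairs $xz$ and $x'z$ become one pair. If $z$ is adjacent to $x$ in $B$, then $a(xz),a(x'z)\ge1$ and the new multiplicity is $a(xz)+a(x'z)-1$. Otherwise it is $a(xz)+a(x'z)$. In both cases the contribution does not decrease. Thus
$$\val(\cB')\le\val(\cB)-3.$$

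Next, $\cB'$ satisfies~\eqref{eq:sparse}. For a subfamily containing $B$, both sides drop by one. For any other subfamily the right-hand side is unchanged. Its left-hand side drops, by one, only if two different members contain $x$ and $x'$, and then the inequality was strict. Equality still holds for the whole family.

If $|B'|\ge5$, put $\cB''=\cB'$ and $u=0$. If $|B'|=4$, put $\cB''=\cB'\setminus\{B'\}$, and let $u$ be the number of edges of $B'$ lying in no member of $\cB''$. In either case $\cB''$ is a non-empty sparse family of blocks, and the right-hand side of~\eqref{eq:sparse} for $\cB''$ equals $|U'|$. So $\cB''$ is tight, with vertex set $U'$. By induction it has a merger $K'$, and
$$c(K')\le\val(\cB'')=\val(\cB')-u\le\val(\cB)-3-u.$$

If $K'$ is complete or $u\ge1$, this gives $\val(\cB)\ge3|U|-6$, so the complete graph on $U$ is a merger. Otherwise $K'$ is tripartite and contains every member of $\cB'$. Split the identified vertex into $x$ and $x'$, keeping both in its class. The resulting complete tripartite graph contains every member of $\cB$ and has cost $c(K')+3\le\val(\cB)$.
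\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
It remains to prove the lower bound. Let $G$ be weakly $K_{2,2,2}$-saturated on $n\ge6$ vertices. Call a family of blocks on subsets of $V(G)$ \emph{reduced} if it is sparse and has no tight subfamily with at least two members. Two members of a reduced family share at most three vertices. We maintain a reduced family $\cB$, initially empty, with $\val_G(\cB)\le e(G)$. Write $\Gamma=G\cup\bigcup\cB$. A \emph{wheel} is a copy of $K_{1,2,2}$; it is a block with surplus $0$.

\begin{claim}\label{cl:insert}
Let $W\subseteq\Gamma$ be a wheel. There is a reduced family $\cB^*$ with $\val_G(\cB^*)\le\val_G(\cB)$ such that $W$, and each member of $\cB$, is a subgraph of a member of $\cB^*$.
\end{claim}

\begin{proof}
Suppose that $V(W)\subseteq V(B)$ for some $B\in\cB$. If $W\subseteq B$, there is nothing to do. Otherwise $B$ is tripartite, and one of its non-edges is already in $\Gamma$. Replace $B$ by the complete graph on $V(B)$. If $B$ had $k$ non-edges, then the surplus rises by $k-1$, while $\Gamma$ gains at most $k-1$ edges.

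If no block contains $V(W)$, add $W$ to the family. This does not change $\val_G$. The family is still sparse: for $W$ and one other block this holds because the block misses a vertex of $W$, and for $W$ and several other blocks it holds because $\cB$ was reduced. Now use Lemma~\ref{lem:merge} to replace tight subfamilies by mergers until the family is reduced.
\end{proof}

We call this operation \emph{inserting} $W$. Follow the saturation process of $G$, and suppose that $\Gamma$ contains all edges added so far. Let the next edge $xy$ complete an octahedron $O$ with classes $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$. Insert the wheels $O-x$ and $O-y$. They share four vertices, so they are now subgraphs of the same block $B$.

We claim that $xy\in E(B)$. This is clear if $B$ is complete. Suppose that $B$ is tripartite. A wheel has a unique partition into three independent sets. So $O-y$ forces $x$ into the class of $x'$, and $O-x$ forces $y$ into the class of $y'$. These classes differ, as $x'y'$ is an edge. Hence $xy\in E(B)$, and so $xy\in E(\Gamma)$.

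At the end of the process $\Gamma=K_n$. Now insert every wheel of $K_n$. Each $5$-set then lies in a block, and two $5$-sets with four common vertices lie in the same block. So there is only one block. It contains every wheel, and is therefore $K_n$. We conclude that $e(G)\ge\val_G(\{K_n\})=3n-6$.
\end{proof}

\subsection{The octahedron and the linear algebraic method}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
By Construction~\ref{const:oct}, the rank is at most $3n-6$. Suppose that an admissible assignment $(f_e)$ attains this. Then every graph given by Construction~\ref{const:oct}, with any labelling, is a basis of the span.

We first show that every $K_5$ is dependent. Let $e$ be an edge of a copy $K$ of $K_5$. Join two further vertices $u,w$ to three vertices of $K$, including both ends of $e$. The graph formed by $K-e$ and these six edges is part of an instance of Construction~\ref{const:oct}, so it is independent. The vector $f_e$ is spanned by $K-e$ and the edges at $u$, and also by $K-e$ and the edges at $w$. Hence it is spanned by $K-e$.

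Let $S$ be a set of six vertices, which we label $1,\dots,6$. The linear relations among the $15$ vectors on $S$ form a space $R_S$ of dimension $3$. Let $p_e\in R_S^*$ give the coefficient of $f_e$. By Construction~\ref{const:oct}, $p_{12},p_{13},p_{45}$ are independent, for every labelling of $S$. In particular the $p_e$ are distinct points of a projective plane. The three points of a perfect matching are collinear, since they vanish on the relation of an octahedron. The five points $p_e$ with $i\in e$ lie on a line $\ell_i$, since they vanish on the relation of a $K_5$. The independence above shows that the six lines $\ell_i$ are distinct and that no three are concurrent.

Dually, we have six points $P_1,\dots,P_6$, no three collinear, such that the three lines of every perfect matching are concurrent. Choose coordinates so that $P_1,P_2,P_3$ are the coordinate points and $P_4=(1,1,1)$. The line $P_5P_6$ contains $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. So the field has characteristic $2$, and we may write $P_5=(1,\lambda,1+\lambda)$ and $P_6=(1,\mu,1+\mu)$. The matchings $\{12,35,46\}$ and $\{13,25,46\}$ give $\lambda\mu=1$ and $(1+\lambda)(1+\mu)=1$. Thus $\lambda$ and $\mu$ are the roots of $X^2+X+1$. It follows that each $p_e$ is a scalar multiple of a vector with coordinates in the subfield $\mathbb F_4$.

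Now fix a vertex $x$. Let $g_y$ be the image of $f_{xy}$ modulo the span of the edges avoiding $x$. Taking $x$ last in Construction~\ref{const:oct} shows that this quotient has dimension $3$, and that any three of the $g_y$ form a basis. For a $6$-set $S\ni x$, restricting $R_S$ to the edges at $x$ gives a $2$-dimensional space of relations among the five vectors $g_y$ with $y\in S-x$. This is the space of all their relations, and after rescaling the vectors it has a basis over $\mathbb F_4$. So if any four of these points are taken as a projective frame, the fifth has coordinates in $\mathbb F_4$.

Fixing one such frame, we obtain $n-1$ points of the projective plane over $\mathbb F_4$ with no three collinear. Each point of this plane lies on five lines, so $n-1\le6$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:cone}}\label{sec:cone}

In this section $n\ge v\ge7$ and $d=v-3$. The upper bound is an instance of a general construction from~\cite{TZ}.

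\begin{const}\label{const:cone}
Let $Z$ be a clique on $d$ vertices, and fix distinct $z_1,z_2,z_3\in Z$. Split the other vertices into $\lfloor(n-d)/3\rfloor$ triples and at most two single vertices. Join each single vertex to all of $Z$. In each triple $\{x_1,x_2,x_3\}$, include the edges $x_1x_2$ and $x_2x_3$, and join $x_i$ to $Z-z_i$ for each $i$.
\end{const}

\begin{lemma}\label{lem:upper}
We have $\wsat(n,H_v)\le dn-\binom{d+1}2-\lfloor(n-d)/3\rfloor$.
\end{lemma}

\begin{proof}
Each triple contributes $3d-1$ edges, so Construction~\ref{const:cone} has the stated size. For each triple, first add $x_1x_3$, which completes a copy of $H_v$. Since $d\ge4$, there is a fourth vertex $z\in Z$. Each $x_iz_i$ can now be added, using the copy of $H_v$ that omits $x_iz$ and the two pairs $x_jz_j$ with $j\ne i$. After this, every vertex outside $Z$ is joined to all of $Z$, and $Z$ lies in a clique of size $v$. Lemma~\ref{lem:absorb} completes the graph.
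\end{proof}

For the lower bound we refine the double counting of Section~\ref{sec:clique}.

\begin{lemma}\label{lem:lower}
We have $\wsat(n,H_v)\ge dn-\binom{d+1}2-\lfloor(n-d)/3\rfloor$.
\end{lemma}

\begin{proof}
Let $G$ be weakly $H_v$-saturated, with ordered non-edges $e_1,\dots,e_m$. Let $C_i$ be the vertex set of a copy of $H_v$ completed by $e_i$. Let $M_i$ be the set of non-edges of $G$ that lie in $C_i$ but in no earlier $C_j$. Then $\sum_i|M_i|=m$. All pairs in $M_i$ are still missing just before step $i$. So $M_i$ is contained in the union of $\{e_i\}$ and a matching of size three.

Define
$$\delta_i=\rk(C_i\mid\{C_j:j<i\}),\qquad\delta_{i,y}=\rk(C_i\mid\{C_j:j<i,\ y\in C_j\})\quad\text{for }y\in C_i.$$
By Lemma~\ref{lem:rank}, we have $0\le\delta_i\le\delta_{i,y}\le3$.

\begin{claim}\label{cl:step}
If $\delta_i\le2$, then $\sum_{y\in C_i}(\delta_{i,y}-\delta_i)\ge2|M_i|-2\delta_i$.
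\end{claim}

\begin{proof}
Put $h(X)=\rk(X\mid\{C_j:j<i\})$ and drop the index $i$, so that $h(C)=\delta$. Let $N_y$ be the neighbourhood of $y$ in $M$; it has at most two elements. No vertex of $N_y$ lies in an earlier set containing $y$. To bound $\delta_y$, first add $C\setminus N_y$ to the family of these earlier sets, and then restore the vertices of $N_y$ one at a time. Lemma~\ref{lem:rank}(i) and (ii) give
\begin{equation}\label{eq:local}
\delta_y\ge h(C\setminus N_y)+|N_y|.
\end{equation}
Summing over $y$ proves the claim when $\delta=0$.

Call $x\in C$ \emph{essential} if $h(C-x)=\delta-1$. By Lemma~\ref{lem:rank}(iv), adding an essential vertex $x$ to any subset of $C-x$ of size at least $d$ raises $h$ by one. Since $|C|=d+3$ and $\delta\le2$, the number $k$ of essential vertices is therefore at most $\delta$.

If $N_y$ contains a vertex that is not essential, then $h(C\setminus N_y)\ge\delta-|N_y|+1$ by Lemma~\ref{lem:rank}(iv). In this case~\eqref{eq:local} gives $\delta_y\ge\delta+1$. The set $M$ contains a matching with at least $|M|-1$ edges, and at most $k$ vertices of this matching have an essential partner. Hence
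$$\sum_{y\in C}(\delta_y-\delta)\ge2|M|-2-k.$$
This suffices when $\delta=2$, and when $\delta=1$ and $k=0$.

Finally, suppose that $\delta=1$ and that $x$ is essential. Whenever $x\notin N_y$, the set $C\setminus N_y$ contains $x$ and at least $d$ other vertices, so $h(C\setminus N_y)=1$. There are at most two vertices $y$ with $x\in N_y$. Summing~\eqref{eq:local} gives $\sum_y(\delta_y-\delta)\ge2|M|-2$.
\end{proof}

If $\delta_i=3$, then $2|M_i|-2\delta_i\le2$, so the inequality of Claim~\ref{cl:step} fails by at most $2$. Let $\rho=\sum_i\delta_i\le n-d$ be the rank of $\{C_1,\dots,C_m\}$. At most $\lfloor\rho/3\rfloor$ steps have $\delta_i=3$. For each vertex $y$, the sum of the $\delta_{i,y}$ is the rank of $\{C_i:y\in C_i\}$, which is at most $\rho$. Summing over all steps, we obtain
$$n\rho-(d+3)\rho\ \ge\ \sum_i\sum_{y\in C_i}(\delta_{i,y}-\delta_i)\ \ge\ 2m-2\rho-2\lfloor\rho/3\rfloor.$$
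Therefore
$$m\le\frac{(n-d-1)\rho}2+\left\lfloor\frac\rho3\right\rfloor\le\binom{n-d}2+\left\lfloor\frac{n-d}3\right\rfloor.$$
The lemma follows, as $e(G)=\binom n2-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Combine Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\section{Conclusion}\label{sec:con}

We have proved Bollob\'as's formula for cliques by counting, and have determined $\wsat(n,K_v-3K_2)$ for all $n\ge v\ge6$. For balanced multipartite graphs our results settle only the first open case of the question in~\cite{KMM}. A natural next step is to remove a larger matching. For $k\ge3$ and $n\ge v\ge2k$, the proof of Lemma~\ref{lem:lower} changes only in the steps with $\delta_i=3$, and gives
$$\wsat(n,K_v-kK_2)\ge(v-3)n-\binom{v-2}2-(k-2)\left\lfloor\frac{n-v+3}3\right\rfloor.$$
We do not expect this to be sharp for $k\ge4$.

\begin{ques}
What is the exact value of $\wsat(n,K_v-kK_2)$ for $k\ge4$? In particular, what is $\wsat(n,K_{2,2,2,2})$?
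\end{ques}

The algebraic proofs of Theorem~\ref{thm:clique} extend to complete hypergraphs, where the result is the skew form of Bollob\'as's two families theorem~\cite{Fra,Kal85}. Our argument covers only the case of graphs.

\begin{ques}
Can the weak saturation number of complete $3$-uniform hypergraphs be determined by a counting argument?
\end{ques}

\end{document}
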